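\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cY{\mathcal{Y}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\an{\mathrm{an}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Limits of tropicalizations with connected fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any closed subscheme of a toric variety over a complete discretely valued field with perfect residue field. We show that every toric embedding of $X$ is dominated by one for which all fibers of the map from the analytification to the tropicalization are connected. In residue characteristic zero the fibers can be made contractible. The analytification is the limit of these tropicalizations. The proof of connectedness does not use resolution of singularities.
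\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subscheme of a toric variety over a complete nonarchimedean field $K$. Each closed embedding $\iota$ of $X$ into a toric variety gives a proper surjection
\[
\pi_\iota: X^\an \rightarrow \trop(X,\iota).
\]
Foster, Gross, and Payne \cite[Theorem~1.2]{FGP}, extending \cite{Payne}, proved that these maps identify $X^\an$ with the limit of all tropicalizations. An individual map $\pi_\iota$ typically has disconnected fibers. One can add a coordinate that separates the components of a given fiber, but the zero locus of that coordinate usually creates new disconnected fibers. We show that this process can be made to stop.

From now on, $K$ is complete and discretely valued, with perfect residue field $k$ of any characteristic. Examples are $\Q_p$, $\mathbb{F}_q(\!(t)\!)$, and $\mathbb{C}(\!(t)\!)$. Our technical result concerns smooth affine varieties.

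\begin{theorem}\label{thm:affine}
Let $U$ be a smooth connected affine variety over $K$. Fix finitely many units on $U$, and finitely many morphisms $g_j: U \rightarrow \mathbb{A}^{n_j+1} \smallsetminus 0$ that induce immersions into $\mathbb{P}^{n_j}$. Then there is a finite set $\cF \subset K[U]$ with the following properties.
\begin{enumerate}
\item It contains the given units and, for each $j$, a function $P_j \circ g_j$, where $P_j$ is a form of positive degree with $P_j(1,0,\ldots,0)=1$.
\item The nonempty fibers of $(\val f)_{f \in \cF}: U^\an \rightarrow (\R \cup \{\infty\})^\cF$ are connected, and contractible if $k$ has characteristic zero.
\end{enumerate}
\end{theorem}

\noindent The freedom in (1) allows an induction over the strata of an arbitrary scheme. Say that $\iota'$ \emph{dominates} $\iota$ if $\iota = \varphi \circ \iota'$ for a toric morphism $\varphi$.

\begin{theorem}\label{thm:main}
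Let $X$ be a closed subscheme of a toric variety over $K$. Then every toric embedding of $X$ is dominated, through an affine toric morphism, by an embedding $\iota$ such that every fiber of $\pi_\iota$ is connected, and contractible if $k$ has characteristic zero. The natural map from $X^\an$ to the limit of the tropicalizations of the embeddings with this property is a homeomorphism.
\end{theorem}

\noindent As in \cite{FGP}, the scheme $X$ may be singular, reducible, nonreduced, and nonquasiprojective. The statement includes the fibers over the toric boundary. Since $\pi_\iota$ is proper, the preimage of every connected subset of $\trop(X,\iota)$ is connected. In residue characteristic zero, the Vietoris--Begle theorem shows that every locally closed subset has the same sheaf cohomology as its preimage.

For $X = \mathbb{A}^n$, generators of the monoid of the resulting affine toric variety give an analogue of the generalized Thom lemma of real algebraic geometry \cite[\S 9.1]{BCR}.

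\begin{corollary}
Every finite set of polynomials in $K[x_1,\ldots,x_n]$ is contained in a finite set $\{f_1,\ldots,f_s\}$ such that, for all $r_1,\ldots,r_s \geq 0$, the subset $\{|f_1| = r_1, \ldots, |f_s| = r_s\}$ of $(\mathbb{A}^n)^\an$ is empty or connected.
\end{corollary}

We recall the closest earlier work. A given skeleton can be embedded in a tropicalization \cite{BPR, GRW1}, but this leaves the rest of the tropicalization uncontrolled. Control of all fibers was obtained for Mumford curves by Jell \cite[Theorem~B]{Jell}; see also \cite{GunnJell}. In any dimension, Luxton and Qu \cite{LuxtonQu} use resolution of singularities and general hyperplane sections to find sch\"on open subsets. The skeleton of a sch\"on variety maps onto its tropicalization with finite fibers \cite{HelmKatz, GRW2}. This map need not be injective, because a hyperplane section meets a curve in many points. Hrushovski and Loeser \cite{HL} retract analytifications of quasiprojective varieties onto polyhedra, by maps that are not tropicalization maps.

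Our hypothesis on $K$ is more restrictive than that of \cite{FGP}. We do not prove Theorem~\ref{thm:main} for trivial or dense valuations, or for imperfect residue fields, and we do not claim that the fibers stay connected after extending $K$.

The proof begins with a model of $U$ that is toroidal only at the generic points of its strata. We then add coordinates one at a time, as in the tropical modifications of \cite{BPR, Jell}. Each new divisor is forced to meet the existing curves only at existing corners. A general position argument then separates the cones of the model in a bounded number of steps.

\section{Preliminaries}

Let $R$ be the valuation ring, with uniformizer $t$ and $\val t = 1$. Until Section~\ref{sec:main} we fix $U$ as in Theorem~\ref{thm:affine}. We may assume that its dimension $d-1$ is positive.

Let $\cY$ be a normal integral projective $R$-scheme whose generic fiber contains $U$ as a dense open subset, so $\dim \cY = d$. Let $D_1,\ldots,D_r$ be effective Cartier divisors on $\cY$ that meet properly. Write $D_I$ for the reduced intersection of the $D_i$ with $i \in I$, and $S_I = D_I \smallsetminus \bigcup_{j \notin I} D_j$ for the corresponding \emph{stratum}. These are \emph{vertical} if they lie in the special fiber. A \emph{corner} is a point lying on $d$ of the divisors. A \emph{combination} is a $\Q$-linear combination of the $D_i$. We freely replace the $D_i$ by multiples, so $\Q$-Cartier divisors are allowed as well.

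A point $z \in S_I$ is \emph{toroidal} if $D_I$ is regular at $z$ and there is a group $Q_z$ of rational functions, called \emph{monomials}, with two properties. Taking divisors near $z$ identifies $Q_z$ with a full lattice in $\bigoplus_{i \in I} \Q D_i$, and the monomials that vanish at $z$ generate the ideal of $D_I$. This is log regularity, and we use the following facts from \cite{Kato}. Generizations of toroidal points are toroidal. A rational subdivision of the cone $\R^I_{\geq 0}$ gives a log regular modification near $z$, whose fiber over $z$ is a union of toric varieties over $k(z)$, with one orbit for each interior cone. At a toroidal corner, the $d$ one-dimensional intersections are regular and meet like coordinate axes.

We also use two theorems on connectedness.
\begin{itemize}
\item Each connected component of a proper intersection of effective Cartier divisors on a normal excellent scheme is connected in codimension one. On a projective $k$-scheme of dimension at least two that is connected in codimension one, ample divisors are connected \cite[XIII.2]{SGA2}.
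\item If a morphism from a geometrically irreducible variety to projective space has image of dimension at least two, then the preimage of a general hyperplane is geometrically irreducible \cite[Th\'eor\`eme~6.3]{Jouanolou}.
\end{itemize}

Now let $\cF \subset K[U]$ be a finite set of nonzero functions that defines a finite map to affine space, and let $M$ be the multiplicative group generated by $t$ and $\cF$. We call $(\cY, (D_i), \cF)$ a \emph{model} if the following hold.
\begin{itemize}
\item[(M1)] The complement of $U$ is the union of some of the $D_i$. The others, called \emph{interior}, correspond bijectively to the nonunits $f \in \cF$, and restrict on $U$ to multiples of $\dv f$. The divisor of each element of $M$ is a combination.
\item[(M2)] All corners are toroidal, and no stratum contains a closed subset of $\cY$ of positive dimension.
\item[(M3)] Each vertical $D_I$ of positive dimension is connected.
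\item[(M4)] For each nonempty $D_I$, the vectors of coefficients of $(D_i)_{i \in I}$ in $\dv \mu$, for $\mu \in M$, span $\Q^I$.
\item[(M5)] There is an ample combination $H_0$ such that each vertical stratum $S_I$ is the nonvanishing locus of a section of a power of $\cO(H_0)|_{D_I}$.
\end{itemize}
By (M2), every irreducible component of every $D_I$ contains a corner, so its generic point is toroidal. It therefore suffices to check (M4) at corners. The second half of (M2) follows from (M5).

A \emph{curve} is either a vertical $D_I$ of dimension one, possibly reducible, or an irreducible component of a nonvertical $D_I$ of dimension one. A curve of the second kind is the spectrum of a discrete valuation ring, whose closed point is a corner. All but finitely many points of a curve are toroidal, and a new divisor that is transverse to the curve at such a point makes it a toroidal corner. We write $\Gamma$ for the union of the curves and $\cI$ for its ideal.

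Suppose $E$ is an effective Cartier divisor that contains no component of any $D_I$ and is $\Q$-linearly equivalent to a combination. By (M1), some $f \in K[U]$ has as its divisor a positive multiple of $E$ plus a combination supported off $U$. To \emph{add} $E$ is to append $E$ to the $D_i$ and $f$ to $\cF$.

Let $\Sigma$ be the disjoint union of open cones $\R^I_{>0}$, one for each vertical $D_I$ of positive dimension and one for each corner. Each combination is a linear function on each cone, so there is a map
\[
F: \Sigma \rightarrow \Hom(M,\R).
\]
By (M4) it is injective on each cone. Our goal is to make it injective on $\Sigma$.

\begin{lemma}\label{lem:connected}
Assume \textup{(M1)} and \textup{(M2)}. Let $W$ be a connected component of a vertical $D_I$, let $S = W \cap S_I$, and let $w \in \Q^I_{>0}$ satisfy $(\dv t)(w) = 1$. Then the set of points of $U^\an$ with center in $S$ and with $\val D_i = w_i$ for $i \in I$ is connected. Every generic point of $S$ is the center of such a point.
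\end{lemma}

\begin{proof}
The scheme $W$ is connected in codimension one. It is unibranch at the generic points of $W \smallsetminus S$, because they are toroidal. Hence $S$ is connected.

In a neighborhood of $S$, blow up the ideal $\sum_{i \in I} \cO(-(N/w_i) D_i)$, with $N$ divisible, and normalize. The preimage $D'$ of $S$ supports a Cartier divisor, and is connected by Zariski's main theorem. So it is connected in codimension one. Let $D'_i$ be the residual divisors. The fibers of $D' \cap D'_i$ over $S$ have dimension at most $|I|-2$, so the generic points of $D' \cap D'_i$ lie over generic points of $S$. Hence $D'$ is unibranch there, and $D' \smallsetminus \bigcup D'_i$ is connected.

This last set is open in the special fiber, and the set in the lemma is the generic fiber of the formal completion along it. The completion is normal, by excellence, so its generic fiber is connected. Monomial valuations at the generic points of $S$ give the final assertion.
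\end{proof}

\section{Existence of models}

\begin{proposition}\label{prop:exist}
There is a model for which $\cF$ satisfies Theorem~\textup{\ref{thm:affine}(1)}.
\end{proposition}

\noindent Step 1 below is in the spirit of \cite{BieriGroves, Tevelev}. Step 3 is a relative variant of log uniformization of Abhyankar valuations, as in \cite[\S 5]{Temkin}, and Step 5 adapts \cite{LuxtonQu}.

\begin{proof}
Close up $U$ in a projective space over $R$, blow up outside $U$, and normalize. We can arrange that $\cY \smallsetminus U$ is the support of an effective very ample divisor $H$, and that the coordinates of each $g_j$ generate an invertible sheaf $\cO(H_j)$, with $H_j$ supported off $U$. Choose effective Cartier divisors $D_1,\ldots,D_r$ supported off $U$ such that $H$, the $H_j$, $\dv t$, and the divisors of the given units are combinations. A projective subdivision of $\R^r_{\geq 0}$ gives a normalized blowup of a monomial ideal in the $D_i$, with strata indexed by cones. An ample combination exists on each such blowup.

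\medskip
\noindent \emph{Step 1: proper intersections.} Consider a regular projective subdivision. Call a component of a stratum \emph{excessive} if its codimension is less than the dimension of its cone. Let $W \subset \cY$ be the closure of the images of the excessive components. Refinement does not enlarge $W$. Let $\eta$ be a generic point of $W$, of codimension $c$.

By Abhyankar's inequality, for each valuation centered at $\eta$ the values of the $D_i$ satisfy $r-c$ independent integer relations. These valuations form a compact space in the constructible topology, so finitely many systems of relations suffice. Refine the subdivision so that the corresponding subspaces meet $\R^r_{\geq 0}$ in subfans. Then every cone whose stratum meets the fiber over $\eta$ has dimension at most $c$.

Take a component of the stratum of a cone $\sigma$ whose generic point lies over $\eta$. If its fiber has dimension $a$, then its codimension is $c-a$. The fiber is finite over a torus and has complete closure. So if $a>0$, the closure meets the stratum of a larger cone in dimension $a-1$. Repeating this gives $\dim \sigma + a \leq c$, and the component is not excessive. Thus $W$ has shrunk. By noetherian induction, we may assume that the $D_i$ meet properly.

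\medskip
\noindent \emph{Step 2: interior divisors.} For each $j$ in turn, use prime avoidance to choose a form $P_j$ over $R$ such that the zero divisor of the section $P_j \circ g_j$ misses a chosen closed point on each component of each $D_I$. After a small $t$-adic perturbation, $P_j(1,0,\ldots,0) \neq 0$, and by Bertini the divisor is transverse on $U$ to the intersections of the earlier ones. Add this divisor, with the function $P_j \circ g_j$ suitably scaled. In the same way add $d+1$ divisors from multiples of $|H|$, and put the given units in $\cF$.

These $d+1$ ample divisors have no common point. Hence $\cF$ defines a finite map, and the second half of (M2) holds. That condition persists under monomial blowups, because the fibers of the new strata are affine.

\medskip
\noindent \emph{Step 3: toroidal corners.} Let $\delta$ be a local equation for the sum of the noninterior divisors. Consider the directed family of normalized blowups $\cY_\alpha$ of monomial ideals that contain a power of $\delta$. They are isomorphisms over $U$. Their corners, meaning the points of the strata of $d$-dimensional cones, are finite in number and lie over corners. A corner over a log regular corner is log regular. So if no $\cY_\alpha$ has only log regular corners, there is a compatible family of corners $z_\alpha$ that are not log regular. We derive a contradiction.

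Let $z \in \cY$ be their image, with local equations $x_1,\ldots,x_d$ for the divisors through it, the first being vertical. Let $\sigma_\alpha$ be the cone of $z_\alpha$, and let $P_\alpha$ be the monoid of Laurent monomials in $t,x_2,\ldots,x_d$ that are nonnegative on it. Let $A_\alpha$ be the local ring at the closed orbit of the corresponding toric $R$-scheme. By Zariski's main theorem, $\cO_{z_\alpha}$ is a localization of the integral closure of $A_\alpha$ in $K(U)$. By going down, no nontrivial Laurent monomial in the $x_i$ is a unit at $z_\alpha$.

Put $O = \bigcup \cO_{z_\alpha}$, and let $\mu$ be a valuation of $K(U)$ dominating $O$. Let $J$ be the set of $i$ such that $\mu(x_i)$ exceeds every multiple of $\mu(\delta)$. The ideals $(x^a,x^b,\delta^N)$ are principal in $O$. Hence $J$, and the order induced on monomials in the $x_i$ with $i \notin J$, do not depend on $\mu$. Moreover, these $d-|J|$ elements have independent values.

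The elements of $\cO_z$ whose value exceeds every multiple of $\mu(\delta)$ form a prime ideal, which is a point $\xi \in U \cap D_J$. By Abhyankar's inequality, $\xi$ is a generic point of $D_J$. So $\cO_\xi$ is regular with parameters $(x_i)_{i \in J}$, by Step 2. Let $\bar\mu$ be the valuation induced on $\kappa(\xi)$. This field is finite over $K(x_i : i \notin J,\ i \neq 1)$, on which $\bar\mu$ is a fixed monomial valuation. Hence only finitely many pairs $(\xi,\bar\mu)$ occur.

Let $O(\xi,\bar\mu) \subset \cO_\xi$ be the preimage of the valuation ring of $\bar\mu$. Since $O$ is normal, it contains the intersection of these rings. If there were two pairs, the Chinese remainder and approximation theorems would give an element of the intersection that is a unit for one pair and not for the other. This is impossible, since every $\mu$ dominates $O$. So there is just one pair, and $O = O(\xi,\bar\mu)$.

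Let $\nu$ be the composite of a lexicographic monomial valuation on $\cO_\xi$ with $\bar\mu$. Among the finitely many valuations that agree with $\nu$ on $L = K(x_2,\ldots,x_d)$, only $\nu$ dominates $O$. Its value group is generated by the values of the $x_i$ and of finitely many units of $\cO_\xi$. Each of these units has a power that is a Laurent monomial in the $x_i$ times a unit of $O$. So for large $\alpha$:
\begin{itemize}
\item $\nu$ is the only extension of $\nu|_L$ centered at $z_\alpha$;
\item its residue field is $k(z_\alpha)$;
\item its value group is represented by a group $Q \cong \Z^d$ of functions whose divisors near $z_\alpha$ are rational combinations of the $\dv x_i$.
\end{itemize}
A valued function field without transcendence defect over a defectless field is defectless \cite[Theorem~1.1]{Kuhlmann}. This applies to $L$. Hence the degree of $\widehat{\cO}_{z_\alpha}$ over $\widehat{A}_\alpha$ is $[Q : P_\alpha^{\mathrm{gp}}] \cdot [k(z_\alpha):k]$.

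Choose $w$ in the interior of $\sigma_\alpha$ with $\Q$-independent coordinates. By the fundamental inequality, the monomial valuation $w$ on $\widehat{A}_\alpha$ has a unique extension $v$ to $\widehat{\cO}_{z_\alpha}$, with value group $w(Q)$ and residue field $k(z_\alpha)$. Taking norms shows that the value of any nonzero $a \in \widehat{\cO}_{z_\alpha}$ is $w(q)$ for some $q \in Q \cap \sigma_\alpha^\vee$. The function $q$ is regular at $z_\alpha$ by normality, and subtracting a unit multiple of it from $a$ raises the value.

Let $I$ be the ideal generated by the nontrivial elements of $Q \cap \sigma_\alpha^\vee$. Since $w(Q \cap \sigma_\alpha^\vee)$ is discrete, the maximal ideal lies in $I + \{v \geq c\}$ for every $c$. The ideal $I$ contains a power of the maximal ideal, so Chevalley's lemma shows that the two are equal. Thus $z_\alpha$ is log regular, a contradiction.

Choose $\cY_\alpha$ with log regular corners. Star subdivide all cones not spanned by interior divisors, in order of decreasing dimension. The result is simplicial and satisfies (M1) and (M2).

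\medskip
\noindent \emph{Step 4: connected intersections.} Star subdivide all vertical cones once more, in order of decreasing dimension. Split the new divisor over each $D_I$ into its parts over the connected components of $D_I$. Each new vertical stratum is then the whole stratum of a new cone over a single component. By Lemma~\ref{lem:connected}, applied to a rational point of that cone, it has a dense subset that is the set of centers of a connected subset of $U^\an$. The center map is anticontinuous, so the stratum is connected. This gives (M3).

\medskip
\noindent \emph{Step 5: ample divisors.} Choose a combination $H$ such that $H \pm D$ is ample for each $D \in \{0,D_1,\ldots,D_r\}$. For each $D$ and each sign, successively add $d+1$ divisors from multiples of $|H \pm D|$. Choose each to avoid the corners and to meet the curves transversally at toroidal points. This is possible by Bertini's theorem, or by its version over finite fields \cite{Poonen}. Conditions (M1)--(M3) persist.

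Given a stratum, each family of $d+1$ divisors has a member not containing it. So on its cone, $H$ and $H \pm D$ agree with rational multiples of divisors of elements of $M$. The same follows for all of our divisors, which is (M4).

Each divisor not containing the stratum appears in an effective combination that is $\Q$-linearly equivalent to $2H$ and does not contain the stratum. Indeed, $2H = D + (H-D) + H$ and $2H = (H+D) + (H-D)$. Summing these combinations gives (M5).
\end{proof}

\section{Separating the cones}

We will need one more condition on a model.
\begin{itemize}
\item[(U)] If $z \neq z'$ are corners on a curve $C$, then $\ord_z$ is not a positive multiple of $\ord_{z'}$ on the group of units of $C \smallsetminus \{\text{corners}\}$.
\end{itemize}

\subsection*{Exponents at a corner}

Let $Q$ be a lattice of rank $d$, and let $\ell_1,\ldots,\ell_d$ be independent primitive vectors. For nonempty $I \subset \{1,\ldots,d\}$, let $Q_I$ be the set of lattice points in the span of $(\ell_i)_{i \in I}$. A family of vectors $u_I = \sum_{i \in I} c_{I,i}\ell_i \in Q_I$ is \emph{adapted} if
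\begin{itemize}
\item $c_{I,i} > 2c_{J,j} > 0$ whenever $|I| < |J|$, and
\item $u_J - u_I$ is primitive whenever $I \subsetneq J$.
\end{itemize}
Let $\sigma$ be the cone where all $\ell_i \geq 0$. The function $\min_I u_I$ vanishes on the boundary of $\sigma$. At an interior point, the sets $I$ that achieve the minimum form a chain, because $u_{I \cup J} < (u_I+u_J)/2$ there when $I$ and $J$ are not nested.

\begin{lemma}\label{lem:exponents}
Fix integers $r_1,\ldots,r_d$. For a Zariski dense set of families $(u_I)_{|I| \geq 2}$, there is an $N$ such that the family becomes adapted on setting $u_{\{i\}} = m_i\ell_i$, for any $m_i \geq N$ with $m_i \equiv r_i \pmod N$.
\end{lemma}

\begin{proof}
For each prime $p \leq 2^d$, choose classes in the groups $Q_I/pQ_I$ that are distinct for nested sets, starting with $r_i\ell_i$ for the singletons. This can be done in order of increasing size, since $I$ has fewer than $p^{|I|}$ nonempty proper subsets.

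Now choose the $u_I$ in order of decreasing size. For $J \supsetneq I$, the image of $u_J$ in $Q/Q_I$ is nonzero, so only finitely many primes divide it. For each such prime $p > 2^d$, choose a class in $Q_I/pQ_I$ different from those of all the $u_J$ and $r_i\ell_i$. Together with the classes for small primes, this gives a class modulo some integer $N'$. For any $u$ in this class, all $u_J - u$ are primitive.

Take such a $u$ with large coefficients, and fix $j \in I$. For $i \in I$, only finitely many primes can divide a vector $u + nN'\ell_j - r_i\ell_i$, since its image in $Q/\Z\ell_j$ is nonzero and independent of $n$. Primes dividing $N'$ do not. Each other prime exceeds $d$, and excludes at most $d$ classes of $n$. So all these vectors are primitive for infinitely many $n>0$, and the resulting choices $u_I = u + nN'\ell_j$ are Zariski dense.

Finally, take $N$ large and divisible by every prime that divides the image of some $u_J$ in some $Q/\Z\ell_i$.
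\end{proof}

At a corner $z$ we apply this to $Q_z$. The $\ell_i$ are then the primitive monomials $y_{C,z}$ that restrict to uniformizers on the $d$ curves $C$ through $z$.

\subsection*{Global sections}

Let $\Lambda$ be the group of pairs $(H,m)$, where $H$ is an integer combination and $m = (m_{C,z})$ is a family of integers such that
\[
\cO(H)|_C \cong \cO\Big(\sum_{z \in C} m_{C,z}\, z\Big) \quad \text{for every curve } C.
\]
By (M4), every combination has a multiple that occurs in such a pair. Call $(H,m)$ \emph{positive} if $H$ is ample and all $m_{C,z} > 0$. By (M5), the positive pairs are the lattice points of a nonempty open cone in $\Lambda_\R$.

\begin{lemma}\label{lem:sections}
Let $(H,m)$ be positive. For each corner $z$, let $\fb_z \subset \cO_z$ be an ideal containing a power of $\cI$. Let $\fa$ be the ideal sheaf that is trivial away from the corners and has stalks
\[
\fa_z = \fb_z + \big(y_{C,z}^{\,e m_{C,z}} : C \ni z\big).
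\]
For all sufficiently divisible $e$, there are finitely many sections of $\cO(eH)$ that define an immersion of $\cY \smallsetminus \Gamma$, and whose base ideal has the same integral closure as $\fa$.
\end{lemma}

\begin{proof}
Replace $(H,m)$ by a large multiple, so that sections of $\cO(H)|_\Gamma$ lift to $\cY$. Sections on the curves glue as soon as their values at the corners agree. So for each curve $C$ there is a section $\gamma_C$ that has divisor $\sum m_{C,z}z$ on $C$ and vanishes on the other curves.

For each corner $z$ there is also a section $\beta_z$ that is nonzero at $z$ and vanishes to order at least $m_{C,z'}+1$ along each curve $C$ at each corner $z' \neq z$. Indeed, on a curve through $z$ this asks for a section of $\cO(m_{C,z}z - \sum_{z' \neq z} z')$ that is nonzero at $z$, and $m_{C,z}$ is large. On the other curves take zero.

Fix $N$ with $\cI^N \subset \fb_z$ for all $z$, and fix $e_0$ such that each $\fb_z$ is generated by global sections $s$ of $\cO(e_0H)$. Take the sections
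\[
\gamma_C^e, \qquad \beta_z^{e-e_0}s, \qquad \text{generators of } H^0(\cI^N(eH)).
\]
For large $e$, the last kind define an immersion off $\Gamma$. The first kind have no common zero on $\Gamma$ other than the corners.

Let $v$ be a valuation centered at a corner $z$. There, $\gamma_C$ lies in $(y_{C,z}^{m_{C,z}}) + \cI$ if $z \in C$, and in $\cI$ otherwise. For $z' \neq z$, the section $\beta_{z'}$ lies in $(y_{C,z}^{m_{C,z}+1} : C \ni z) + \cI$. So for $e$ large, independently of $v$, all our sections have value at least $v(\fa)$. If $v(\fa) = v(\fb_z)$, then some $\beta_z^{e-e_0}s$ has exactly this value. Otherwise, for some $C$,
\[
v(\fa) = e\,m_{C,z}\,v(y_{C,z}) < v(\fb_z) \leq N v(\cI),
\]
and then $v(\gamma_C^e) = v(\fa)$. The valuative criterion for integral closure finishes the proof.
\end{proof}

\subsection*{The basic modification}

Choose $(u_{z,I})_{|I| \geq 2}$ at each corner by Lemma~\ref{lem:exponents}, with all $r_i = 0$, and let these monomials generate $\fb_z$. Then choose a positive pair, and multiply it by a sufficiently divisible $e$. Call the result $(H,m)$. The monomials $y_{C,z}^{m_{C,z}}$ complete each family to an adapted one.

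Any finite list of nontrivial polynomial equations in the parameters $(u,H,m)$ can be avoided, by making these three choices in the order given. We call such parameters \emph{general}.

Let $\phi$ be the function equal to $\min_I u_{z,I}$ on the cone of each corner $z$, and to zero on the other cones. Subdivide each corner cone into the \emph{cells} on which a fixed chain achieves the minimum. Then star subdivide the cells interior to the corner cone, at rational points and in order of decreasing dimension. The result is simplicial, and the boundary of each corner cone is unchanged. So we get a projective modification $\cY_1 \rightarrow \cY$ that is an isomorphism away from the corners. Its divisors are the strict transforms and the exceptional divisors.

By Lemma~\ref{lem:sections}, we have a base point free linear system in the class $H - \phi$ on $\cY_1$. Add a member $E$ whose coefficients have general reduction.

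If $k$ is finite, choose the member over an unramified extension of large prime degree, and let $E$ be its norm. Take the degree so large that all irreducible components of vertical strata stay irreducible. Require also that the member avoid the $k(z)$-points of the invariant curves over each corner $z$. Taking the norm only rescales $H - \phi$, and the arguments below apply unchanged.

\begin{proposition}\label{prop:basic}
If a model satisfies \textup{(U)}, then its basic modification with general parameters is a model satisfying \textup{(U)}.
\end{proposition}

\begin{proof}
The divisor $E$ avoids the corners of $\cY_1$ and has degree zero on the components of the old vertical curves, so it misses all the old curves. On a torus orbit over a corner, it is cut out by a Laurent polynomial whose Newton polytope is the simplex spanned by a chain of $u_I$. The edges of this simplex are primitive, so the polynomial is a monomial or irreducible. In particular, $E$ meets each invariant curve in at most one point, transversally. Hence (M1) and (M4) hold, and the corners are toroidal.

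For (M3), it remains to treat $E \cap D_I$ for an old vertical $D_I$ of dimension at least two. The intersection of $E$ with each irreducible component is irreducible, by Bertini. If two components meet in codimension one, then they do so along a positive dimensional subset of the stratum $S_I$, by (M2). The linear system is an immersion there, so $E$ meets this subset. Since $D_I$ is connected in codimension one, $E \cap D_I$ is connected.

For (M5), let $H'$ be a relatively ample exceptional combination. The divisor $E$ is relatively nef. Let $L$ be $H'$ or $H'+E$, and let $S$ be a vertical stratum of $\cY_1$ before $E$ is added. We claim that, for large $N$, a power of $\cO(NH_0+L)$ has a section on $\overline{S}$ with nonvanishing locus $S$. If $S$ lies in a fiber, it is an invariant affine open subset of a toric variety on which $L$ is ample, and a character will do. Otherwise $S$ is the nonvanishing locus of a section of a power of $\cO(H_0)$, and a power of $\cO(L)$ is trivial on $S$ by (M4). Multiplying a trivialization by a high power of that section proves the claim.

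Now multiply the section for $H'$ by the corresponding power of the equation of $E$, and restrict the section for $H'+E$ to $E$. This gives (M5) for $NH_0+H'+E$.

Condition (U) is unchanged on the old curves, and is clear on rational curves. The remaining curves are the $E \cap \overline{S}$, with $S$ a vertical surface. The corners of such a curve lie on distinct boundary curves of $\overline{S}$, and the orders of monomials there are given by the corresponding rays. If $S$ is a torus, its characters distinguish these rays.

Suppose $S$ is an old stratum. Each old corner $z \in \overline{S}$ contributes two rays, in the quotient of its cone by that of $S$. They are the kernels of $u_{z,\{i,j\}} - u_{z,\{i\}}$ and $u_{z,\{i,j\}} - u_{z,\{j\}}$, for the appropriate $i$ and $j$. By (M4), the elements of $M$ that are units along $S$ embed this two-dimensional quotient. Both rays move with the parameter $u_{z,\{i,j\}}$, which belongs to $z$ alone. So for general parameters all the rays have distinct images.
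\end{proof}

\subsection*{Creating units on curves}

\begin{lemma}\label{lem:points}
Suppose $k$ is infinite. On any model there is a divisor $G$ in a multiple of $|H_0|$ that avoids the corners and meets the curves transversally in a set $Z$ of toroidal points, such that \textup{(U)} holds on the existing curves when the points of $Z$ are counted as corners.
\end{lemma}

\begin{proof}
Let $B$ be the normalization of a component of a vertical curve $C$, viewed over its field of constants. Let $p_1,\ldots,p_s$ be its corners. Choose an effective divisor $\fm$, disjoint from the corners and containing the nontoroidal points, so large that functions congruent to $1$ modulo $\fm$ descend to $C$ when extended by $1$. Let $B^\circ$ be the complement of $\fm$ and the corners. Fix one section $g_0$ of a power of $\cO(H_0)$ whose divisor $D$ on each such $B$ lies in $B^\circ$.

Let $J$ be the generalized Jacobian with modulus $\fm + \sum p_j$. Consider the map from $(B^\circ)^r$ to a torsor under $J^{s+1}$ given by
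\[
(z_1,\ldots,z_r) \mapsto \Big( \sum_i \binom{i+s}{j} z_i \Big)_{0 \leq j \leq s}.
\]
The weights of any $s+1$ consecutive indices form a unimodular matrix. So these indices contribute an irreducible subvariety whose differences generate $J^{s+1}$, and adding it raises the dimension of any proper subvariety. Thus every long enough block of consecutive indices gives a dominant map.

Split the indices into three such blocks, and restrict each block to an open set on which its map is flat. Every fiber of the total map then has a nonempty open subset that is flat over the product of any two blocks. So every fiber has a component on which the $z_i$ are nonconstant and generically distinct.

Take $r$ sufficiently divisible. We use the fiber over the point whose zeroth coordinate is the class of a multiple of $D$, and whose $j$th coordinate is the class of a divisor on $B^\circ$ equivalent modulo $\fm$ to a multiple of $p_j$. Let $W$ be a component as above. Pairs of distinct points of $W$ that share a coordinate form a set of dimension less than $2\dim W$. So a general zero-dimensional linear section of $W$ is a Galois stable set of tuples, all of whose coordinates are distinct. The same holds for a union of several such sections.

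Let $Z \cap B$ be the set of these coordinates. We can arrange, with the same $N$ for every $B$, that $(Z \cap B) - ND$ is the divisor of a function congruent to $1$ modulo $\fm + \sum p_j$. Multiplying $g_0^N$ by these functions gives a section on $\Gamma$ with divisor $Z$. For large $N$ it lifts to $\cY$, and a lift defines $G$.

Dividing this section by one from (M5) gives a unit on $C \smallsetminus (Z \cup \{\text{corners}\})$ with constant positive order on $Z$ and negative order at each corner. Also, each $p_j$ and each Galois orbit of tuples give a unit with a pole only at $p_j$, and with zeros only at the coordinates $z_i$ of that orbit, of the distinct orders $\binom{i+s}{j}$. These units give (U).
\end{proof}

The curves contained in $G$ need not satisfy (U). We therefore use $G$ only to position a second divisor $E$, and then discard it. The equation of $G$ survives as a unit on the curves of $E$.

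\begin{proposition}\label{prop:units}
Every model can be replaced by one that satisfies \textup{(U)}, without removing any element of $\cF$.
\end{proposition}

\begin{proof}
Suppose first that $k$ is finite. On a vertical curve, a divisor supported at the corners and of degree zero on each component has a principal multiple. Each component has at least two corners, by (M4). So (U) already holds.

Suppose $k$ is infinite. Adding $G$ gives a model, whose corners are the old ones and the points of $Z$. We perform the basic modification on it, with different ideals at the points $z \in Z$.

Write monomials at $z$ additively. Let $y$ be a local equation of $G$, and let $x_1,\ldots,x_{d-1}$ be the other primitive monomials. The cone of $z$ is the union of the cone $\sigma'$ on which $y$ is the smallest of these $d$ functions, and the cones $\sigma_j$ on which $x_j$ is the smallest. Apply Lemma~\ref{lem:exponents} to $\sigma'$, with $\ell_i = x_i - y$ and $r_i = 0$ for $i<d$, and with $\ell_d = y$ and $r_d = -1$. Then choose a large divisible integer $a$, a new parameter belonging to $z$. Let $\fb_z$ be generated by the monomials
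\[
(a+1)y + u_I \quad (|I| \geq 2), \qquad y + a x_i, \qquad x_i + a x_j \quad (i<j).
\]
Its zero locus consists of the curves through $z$, so Lemma~\ref{lem:sections} applies. It adjoins generators $my$ and $m_ix_i$, with $m$ and $m_i$ large and divisible.

On $\sigma'$ the minimum of all these monomials is $(a+1)y + \min_I u_I$, for the adapted family with $u_{\{i\}} = a\ell_i$ and $u_{\{d\}} = (m-a-1)y$. Let $\phi$ be this minimum on $\sigma'$, and let $\phi = (a+1)x_j$ on $\sigma_j$. Subdivide $\sigma'$ as before, and leave the $\sigma_j$ intact. Let $E$ be a general member of the resulting linear system in the class $H - \phi$.

In the chart of $\sigma_j$, the residual ideal contains the monomial $y - x_j$, a multiple of each $x_i - x_j$, and a multiple of $x_j$. So the only base point in this chart is its corner $q_j$. The monomial $y - x_j$ is a local equation of $G$ at $q_j$, and a coordinate on the invariant curve of $\sigma' \cap \sigma_j$. The divisor $E$ has degree one on this curve and meets it transversally at $q_j$.

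Add $E$, and remove $G$ from the list of divisors and its function from $\cF$. This is legitimate because $G$ is linearly equivalent to a combination of the old divisors. The points $q_j$ are still toroidal corners, with $E$ in place of $G$.

The proofs of (M1), (M2), (M3), and (M5) in Proposition~\ref{prop:basic} apply, with three additions. First, an old vertical curve minus its corners and $Z$ is the nonvanishing locus of a section of a power of $\cO(H_0)$. Second, a stratum over $z$ that meets $G$ is still an invariant affine open subset of its closure. Third, on that closure $E$ is the pullback of an ample divisor under a birational toric morphism, because $\phi$ bends strictly across the walls between the cells of $\sigma'$ and the $\sigma_j$. So its support is connected when the closure has dimension at least two.

We check (M4). Over $z$, the old elements of $M$ span the functions $x_i$. These are coordinates on $\sigma' \cap \sigma_j$, which handles $q_j$. For general parameters, the linear pieces of $\phi$ on $\sigma'$ have positive and pairwise distinct coefficients of $y$. Since they are positive, the $x_i$ and $\phi$ are coordinates on each full-dimensional cell. Since they are distinct, the $x_i$ are coordinates on each wall between cells. This handles the corners off $E$ and on $E$, respectively.

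We check (U). It holds on the old curves by Lemma~\ref{lem:points}. Let $S$ be a vertical surface not contained in $G$, before $E$ is added. Then $E$ meets the curve $\overline{S} \cap G$ only at points $q_j$. For an old surface this follows from the definition of $\Lambda$. For a surface over $z$, it holds because $x_i + ax_j$ is the only generator that survives on that curve. So the monomials of the model with $G$ restrict to units on $E \cap S$, just as in Proposition~\ref{prop:basic}.

The corners of $E \cap \overline{S}$ again correspond to distinct rays, the ray of $q_j$ being interior to the image of $\sigma_j$. This settles the surfaces over $z$. On an old surface, with coordinates $x_j$ and $y$ at $z$, the ray of $q_j$ is the kernel of $y + (a - m_j)x_j$. It moves with the parameter $a$ of $z$, and the other two rays at $z$ move with $u_{\{j,d\}}$. So the argument of Proposition~\ref{prop:basic} applies.
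\end{proof}

\subsection*{General position}

We use the following consequence of counting dimensions of semialgebraic sets.
\begin{itemize}
\item[$(*)$] Let $\Phi: W \times P \rightarrow V$ be a bilinear map of real vector spaces. Let $W^\circ \subset W$ be an open polyhedral cone such that $\Phi(x,\cdot)$ is surjective for every $x \in W^\circ$. Then for $p$ outside a proper algebraic subset of $P$, if $\Phi(\cdot,p)$ has a zero in $W^\circ$, it is surjective.
\end{itemize}
Indeed, the zero set in $W^\circ \times P$ has codimension $\dim V$. So its general fiber over $P$ is empty or has that codimension in $W$.

\begin{proposition}\label{prop:injective}
Starting from a model that satisfies \textup{(U)}, at most $2d$ suitable basic modifications make $F$ injective on $\Sigma$.
\end{proposition}

\begin{proof}
A \emph{coincidence} is a pair $x \neq x'$ in $\Sigma$ with $F(x) = F(x')$. The two points lie in different cones $\rho$ and $\rho'$. The \emph{rank} of the coincidence is the rank of the linear map $(x,x') \mapsto F(x) - F(x')$ on the span of $\rho \times \rho'$. It is less than $2d$. So it suffices to show that a general basic modification raises the least rank of a coincidence.

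Let $P$ be the real vector space of parameters $(u,H,m)$. Define the \emph{terms} at a point $x$ of the cone of a corner $z$ to be the numbers $u_{z,I}(x) - H(x)$. At a point of any other cone there is the single term $-H(x)$. The terms are bilinear in $x$ and the parameters, and $\phi - H$ is their minimum.

Fix a coincidence $(x,x')$ and a nonempty chain of terms at each of the two points. We claim that the differences between all these terms can be prescribed arbitrarily by varying the parameters. A term with $|I| \geq 2$ has a parameter of its own. This leaves at most one term at each point. If there are two, we must show that their difference is not identically zero on $P$.

If neither $\rho$ nor $\rho'$ is the cone of a corner, they have different index sets, so some $D_i$ takes different values at $x$ and $x'$. A multiple of this $D_i$ occurs as $H$. Otherwise, say the term at $x$ is $m_{C,z}\,y_{C,z}(x) - H(x)$. Take $H = 0$, and let $m$ be the divisor of a unit on $C \smallsetminus \{\text{corners}\}$, and zero on the other curves. The term at $x$ is then a positive multiple of $\ord_z$ of the unit, which can be nonzero by (M4). The term at $x'$ is zero, or a positive multiple of $\ord_{z'}$ for another corner $z'$ of $C$. By (U), the two terms can be made different. This proves the claim.

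Apply $(*)$ to each pair of cones and each pair of chains, with $W$ the kernel of $F(x) - F(x')$. Apply it first to the equations saying that the terms within each chain are equal. We find that if two cells contain a coincidence, their defining equations are independent on $W$. So the rank on the two cells equals the rank on $\rho \times \rho'$. Apply it again with the further equation saying that $\phi - H$ takes the same value at both points. If this system has a solution in the two cells, then the further equation is independent of the others.

The new cones subdivide the cells $\omega$ and some of the products $\omega \times \R_{>0}$, where the last coordinate $s$ is the value of $E$. Each product occurs at most once, by (M3) and because $E$ meets each curve at most once. Up to a linear change of coordinates, the new map is $(F,\ \phi - H + s)$. So a new coincidence lies over an old one. Its rank, computed on the cells or products, is larger by one. This is clear if a factor $\R_{>0}$ is present, and otherwise it follows from the second application of $(*)$.

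It remains to see that general star subdivisions do not lower ranks. A point of a subdivided cell $\omega$ is a positive combination of the center $b_\omega$ of its star subdivision and of vectors in the boundary of $\omega$. The two points of a coincidence lie over different cones, so $b_\omega$ enters into only one of them. Apply $(*)$, with the coefficients of both points as $W$ and the centers as $P$. The target $V$ is the sum of the images of the spans of the two cells or products, modulo the images of the directions that are not subdivided. We conclude that the rank is unchanged.
\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}

By Propositions~\ref{prop:exist}, \ref{prop:units}, \ref{prop:basic}, and \ref{prop:injective}, there is a model satisfying (1) for which $F$ is injective. Let $\pi = (\val f)_{f \in \cF}$, which is a proper map, and let $U^\circ \subset U$ be the locus where no $f \in \cF$ vanishes. By Lemma~\ref{lem:connected}, the fiber of $\pi$ over each rational point of $\pi(U^{\circ,\an})$ is connected.

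\begin{proof}[Proof of connectedness]
Let $w$ be any point of the image of $\pi$, and let $J \subset \cF$ be the set of its infinite coordinates. Consider the neighborhoods $\Pi \times [c,\infty]^J$ of $w$, with $\Pi$ a compact rational box and $c$ rational. Their preimages $A$ are strictly affinoid domains, on which the values of the noninterior divisors are bounded.

So if $c$ is large, each point of $A \cap U^{\circ,\an}$ has its center on the interior divisors of all $f \in J$. Within its cone, the coordinates in $J$ can be moved freely in $[c,\infty)^J$ without changing the others. Hence
\[
\pi(A \cap U^{\circ,\an}) = T \times [c,\infty)^J
\]
for a compact polyhedral set $T \subset \Pi$. Since $U^{\circ,\an}$ is dense, $T$ contains the finite part of $w$. It is star shaped about that point when $\Pi$ is small.

Suppose $A$ is the disjoint union of two nonempty affinoid domains. Both meet $U^{\circ,\an}$. The image of a compact strictly analytic space under the valuations of finitely many units is a finite union of rational polytopes \cite[Corollary~6.2.2]{Berkovich04}. So the images of the two pieces are closed, locally rational polyhedral sets that cover the connected set $T \times [c,\infty)^J$. They must share a rational point, and the fiber over that point is disconnected. This is a contradiction, so $A$ is connected. The fiber over $w$ is a decreasing intersection of such compact connected sets, and is therefore connected.
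\end{proof}

For contractibility we use a homotopy that goes back to Berkovich \cite{Berkovich99} and Thuillier \cite{Thuillier}. We give a direct construction. The fact that ideals stable under logarithmic derivations are monomial is also used in \cite{ATW}.

\begin{lemma}\label{lem:contract}
Suppose $k$ has characteristic zero, $\cY$ is regular, and $\sum D_i$ is a simple normal crossing divisor containing the special fiber. Fix a connected component $S$ of a stratum $S_I$, and $w \in (0,\infty]^I$. If the set of points of $\cY_K^\an$ with center in $S$ and with $\val D_i = w_i$ is nonempty, then it is compact and contractible.
\end{lemma}

\begin{proof}
On an affine open set $\Spec A$, let $\partial_1,\ldots,\partial_q$ generate the module of $R$-derivations that preserve the ideal of each $D_i$. For $f \in A$, let $J_n(f)$ be the ideal generated by the elements $\partial^\alpha f = \partial_1^{\alpha_1} \cdots \partial_q^{\alpha_q} f$ with $|\alpha| \leq n$. The module is closed under brackets, so $J_n(f)$ is independent of the generators and commutes with localization. These ideals stabilize to an ideal $J(f)$.

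For a point $v$ centered in $\Spec A$ and $s \in [0,\infty]$, put
\[
v_s(f) = \min_n \big( v(J_n(f)) + ns \big), \qquad \text{with } 0 \cdot \infty = 0.
\]
This is continuous in $(v,s)$. For $0 < s < \infty$ it is the pullback of a Gauss valuation under the ring homomorphism $f \mapsto \sum \partial^\alpha f\, T^\alpha / \alpha!$. So each $v_s$ is a point of $\cY_K^\an$, and we get a homotopy with $v_\infty = v$. It preserves the values of the $D_i$. The center of $v_s$ is a generization of that of $v$, so it stays in the same component of the same stratum.

At a closed point $z$, write the completed local ring as $k(z)[\![x_1,\ldots,x_d]\!]$, with the $D_i$ among the coordinate hyperplanes and $t = cx^a$ for a constant $c$. The ideal $J(f)$ is stable under $\sum b_ix_i\,\partial/\partial x_i$ whenever $\sum a_ib_i = 0$. So it is generated by series whose exponents lie on a line parallel to $a$, and each such series is a monomial times a unit. It is also stable under $\partial/\partial x_j$ when $x_j$ defines no $D_i$. Hence $J(f)$ is locally generated by monomials in the equations of the $D_i$.

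It follows that $v_0$ is the monomial point with weights $w$ at the generic point of $S$. The set in the lemma is thus a fiber of the continuous map $v \mapsto v_0$, and the homotopy contracts it.
\end{proof}

\begin{proof}[Proof of contractibility]
Suppose $k$ has characteristic zero. In Step 1 of Proposition~\ref{prop:exist}, use resolution of singularities \cite{Hironaka} to make $\cY$ regular with simple normal crossing boundary. Take every divisor added afterwards to be general in its linear system. The only base points are the points of $Z$ and the $q_j$, where we have checked transversality. By Bertini's theorem in characteristic zero, the model stays toroidal at every point, and Step 3 is not needed.

A last subdivision, trivial over $U$, makes the model regular with normal crossings and preserves (M4). By (M4), a point of the image of $\pi$ determines the weights $w$ on each stratum. So each fiber of $\pi$ is a finite disjoint union of the compact sets in Lemma~\ref{lem:contract}. Since the fiber is connected, it is one of them.
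\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix a toric embedding $\iota: X \hookrightarrow Y_\Delta$, and write $X_\sigma$ for the preimage of the invariant affine open set of a cone $\sigma$. In \cite{FGP}, new coordinates are introduced by W{\l}odarczyk's algorithm \cite{Wlodarczyk}, which brings in auxiliary functions as well. We need to add one function and nothing else.

\begin{lemma}\label{lem:adjoin}
Let $f$ be a regular function on $X_\sigma$. There is an embedding $\iota'$ that dominates $\iota$ through an affine toric morphism and has the following property. Two points have the same image under $\pi_{\iota'}$ if and only if they have the same image under $\pi_\iota$ and, in case they lie in $X_\sigma^\an$, the same value of $\val f$.
\end{lemma}

\begin{proof}
Fix a large integer $N$. For $\tau \in \Delta$, let $\tau'$ be the cone, in a space of one more dimension, generated by $(0,1)$, by $(v,0)$ for the ray generators $v$ of $\tau$ that lie in $\sigma$, and by $(v,-N)$ for the other ray generators of $\tau$. These cones and their faces form a fan $\Delta'$, and $Y_{\Delta'} \rightarrow Y_\Delta$ is affine.

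For each $\tau$, choose a lattice point $m_\tau \in \tau^\vee$ that vanishes on $\tau$ exactly along $\tau \cap \sigma$. After scaling $m_\tau$, we can write $f = f_\tau/\chi^{m_\tau}$ on $X_{\tau \cap \sigma}$, with $f_\tau$ regular on $X_\tau$. If $(u,j)$ is a lattice point of the dual of $\tau'$, then $j \geq 0$ and $u - 2jm_\tau \in \tau^\vee$, since $N$ is large. So
\[
(u,j) \mapsto \chi^{u - jm_\tau} f_\tau^j
\]
defines a morphism from $X_\tau$ to the chart of $\tau'$.

On $X_{\tau_1 \cap \tau_2}$, the function $\chi^{m_{\tau_2}}f_{\tau_1} - \chi^{m_{\tau_1}}f_{\tau_2}$ is killed by a fixed power of $\chi^{m_{\tau_1}+m_{\tau_2}}$. For large $N$ and $j>0$, that power divides $\chi^{u - j(m_{\tau_1}+m_{\tau_2})}$. So the morphisms glue to a lift $\iota'$ of $\iota$, which is a closed embedding because $\iota$ is one.

On $X_\sigma$ the lift is $(\iota,f)$. Outside $X_\sigma$, all the coordinates with $j>0$ vanish. The description of the fibers follows.
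\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By noetherian induction, choose reduced closed subschemes
\[
X_{\mathrm{red}} = Z_0 \supset Z_1 \supset \cdots \supset Z_r = \emptyset
\]
such that each $U_j = Z_{j-1} \smallsetminus Z_j$ is smooth and connected, lies in the orbit of a single cone $\sigma_j$, and is the nonvanishing locus of a function $h_j$ on $Z_{j-1} \cap X_{\sigma_j}$. If $K$ has characteristic $p$, smoothness may require a finite purely inseparable extension of $K$. This is harmless. It changes neither the space $X^\an$ nor the residue field, and each function constructed below has a $p$-power that comes from $X$.

By descending induction on $j$, we construct finite sets $\cF_i$ of regular functions on $Z_{j-1} \cap X_{\sigma_i}$, for $i \geq j$. Suppose the sets $\cF_i$ with $i>j$ are given on $Z_j$.

If $U_j$ is disjoint from $X_{\sigma_i}$, then $\cF_i$ needs no extension. Otherwise $U_j \subset X_{\sigma_i}$. For each $f \in \cF_i$, form a tuple $g$ whose first entry extends $f$ to $Z_{j-1} \cap X_{\sigma_i}$, and whose other entries vanish on $Z_j$ and define an immersion of $U_j$ into projective space. Generators of the ideal of $Z_j$, together with their products with generators of the coordinate ring, will do.

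Apply Theorem~\ref{thm:affine} to $U_j$ and these tuples. As units take $h_j$ and a basis for the characters of the orbit. Replace each $f$ by the resulting function $P \circ g$. This restricts to a power of $f$ on $Z_j$, so its level sets there are unchanged. Let $\cF_j$ consist of $h_j$ and the functions given by the theorem, each multiplied by a power of $h_j$ so that it extends to $Z_{j-1} \cap X_{\sigma_j}$ and vanishes on $Z_j$.

At the end, lift the functions in each $\cF_i$ to $X_{\sigma_i}$, and adjoin them one at a time by Lemma~\ref{lem:adjoin}. Let $\iota'$ be the resulting embedding. A point lies in $U_j$ exactly when $j$ is the least index such that the point lies in $X_{\sigma_j}$ and some function in $\cF_j$ is nonzero there. So each fiber of $\pi_{\iota'}$ lies in a single $U_j^\an$.

On $U_j^\an$, the functions in $\cF_i$ with $i<j$ vanish wherever they are defined. The map $\pi_\iota$, and the valuations of the functions in $\cF_i$ with $i>j$, are determined there by the valuations of the functions in $\cF_j$. Hence the fiber is one of those in Theorem~\ref{thm:affine}. It is connected, and contractible in residue characteristic zero.

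Finally, by taking products, any finite set of embeddings is dominated by a single embedding with this property. So the map from $X^\an$ to the limit over these embeddings is injective, by \cite[Theorem~1.2]{FGP}. It is surjective, because the compact fibers over the coordinates of a point of the limit have the finite intersection property. It is also continuous and proper, so it is a homeomorphism.
\end{proof}

\end{document}
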